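\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Trigonometric polynomial potentials]
{A short proof of the Djakov--Mityagin theorem on Hill operators with
trigonometric polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Ly=-y''+v(x)y$ act on $[0,\pi]$ with periodic or antiperiodic
boundary conditions, where $v$ is one of the potentials

(i) $ae^{-2ix}+be^{2ix}$;

(ii) $ae^{-2ix}+Be^{4ix}$;

(iii) $ae^{-2ix}+Ae^{-4ix}+be^{2ix}+Be^{4ix}$.

Assume that the coefficients are nonzero and, in (iii), that $-b^2/4B$
and $-a^2/4A$ are not squares of integers. Djakov and Mityagin showed
that the normalized root functions form a Riesz basis if $|a|=|b|$ in
(i) or $|A|=|B|$ in (iii). They also showed that otherwise, and in the
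periodic case of (ii), these functions are complete but are not a basis.
We derive their theorem from an exact identity for the Fourier
coefficients of a single eigenfunction, with no perturbation series or
combinatorics. The same identity settles the antiperiodic case of (ii).
\end{abstract}

\maketitle

\section{Introduction}

Let $L=L_{Per^\pm}(v)$ be the Hill operator
\[
Ly=-y''+v(x)y,\qquad 0\le x\le\pi,
\]
with a complex $\pi$-periodic potential and the boundary conditions
\[
Per^\pm:\quad y(\pi)=\pm y(0),\quad y'(\pi)=\pm y'(0).
\]
Its large eigenvalues come in pairs. Expansions in its system of
eigenfunctions and associated functions (SEAF) converge when the two
terms of each pair are kept together \cite{Sh79,SS03}. The examples of
A.~Makin \cite{Ma06} and of P.~Djakov and B.~Mityagin
\cite[Thm 71]{DM06} show that the SEAF itself need not be a basis.

In \cite[Theorems 7, 16, 21]{DM11} Djakov and Mityagin proved the result
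stated in the abstract, and showed that in those cases only finitely many
eigenvalues are multiple. They reduce the eigenvalue equation to a
$2\times2$ system whose entries are infinite sums over walks. The
asymptotics of these sums are then found separately for each family, in
(iii) with the help of a combinatorial identity from \cite{DM07}.
O.~Veliev \cite{Ve12a} treated (i) again by asymptotic methods. The
general criteria of \cite{GT12,DM12a} require the asymptotics either of
the same sums, or of the spectral gaps and Dirichlet eigenvalues. The
antiperiodic case of (ii) was left open in \cite[Section 6]{DM11} because
the expected leading term cancels, and the extension in \cite{DM12b} does
not cover it.

Here we prove the whole theorem, including that case, by working directly
with one eigenfunction $y$. For a suitable trigonometric polynomial $p$,
the Fourier coefficients of $e^{-p}y$ and of $e^{p}y$ solve two mutually
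transposed three-term recurrences. Hence they agree up to explicit
factors. This tells us which imaginary shift of $x$ gives equal weight to
the two main harmonics of $y$. After that shift $\int y^2\,dx$ can be
read off, and this integral decides both simplicity and the basis
property.

Each of the tools is known. The substitution $y=e^pu$ is the classical
passage from the Whittaker--Hill equation to Ince's equation
\cite[Ch.~7]{MW}. The resulting recurrences were used for even potentials
in \cite{DM05,Vo05}. The discrete Wronskian argument goes back to Ince
\cite{In22}. The invariance of the spectrum under complex shifts appears
in \cite[Section 5]{DM13}; see also \cite{Ve12b}. Shkalikov and Veliev
\cite{SV09} test the basis property on the two main Fourier coefficients
of an eigenfunction. Our contribution is to combine identity
\eqref{key} with a shift that depends on the eigenvalue.

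Section 2 gives a formula for the norms of the spectral projections
(Theorem~\ref{thm0}). Sections 3--5 apply it to the three families.

\section{Preliminary results}

Put $\Gamma=2\mathbb Z$ for $Per^+$ and $\Gamma=2\mathbb Z+1$ for
$Per^-$. Throughout, $k,n\in\Gamma$, $n\ge2$ and $j\in\Gamma+1$. We write
\[
[f]=\frac1\pi\int_0^\pi f\,dx,\quad \|f\|^2=[\,|f|^2],\quad
e_k=e^{ikx},\quad \hat f(k)=[fe_{-k}],
\]
so that $[fg]=\sum_k\hat f(k)\hat g(-k)$. An eigenvalue is \emph{simple}
if its algebraic multiplicity is one. The sign $\asymp$ means that the
ratio of the two sides stays between two positive constants.

We use the following classical facts, valid for every $v\in L^2$ with
$[v]=0$ (see \cite{Sh79,SS03,DM06}). For some $N$, each disc
$D_n=\{|\lambda-n^2|<1\}$ with $n>N$ contains two eigenvalues, counted
with algebraic multiplicity, and there are only finitely many other
eigenvalues. Let $P_n$ be the Riesz projection for $D_n$, and $S$ the one
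for the other eigenvalues. Then $f=Sf+\sum P_nf$ unconditionally for all
$f\in L^2$. Thus \emph{the SEAF is always complete}, and
(see \cite[Ch.~VI]{GK})
\begin{equation}\label{blocks}
\|f\|^2\asymp\|Sf\|^2+\sum_{n>N}\|P_nf\|^2 .
\end{equation}
The first two lemmas are standard.

\begin{Lemma}\label{lem1}
(a) If the eigenspace of $\lambda$ is spanned by $y$ and $[y^2]\ne0$,
then $\lambda$ is simple.

(b) If $\lambda$ is simple, with eigenfunction $y$, then its Riesz
projection $Q_\lambda$ has norm $\|y\|^2/|[y^2]|$.

(c) Let all but finitely many eigenvalues be simple. If the norms
$\|Q_\lambda\|$ are bounded, the normalized SEAF is a Riesz basis.
Otherwise the SEAF is not a basis in any order.
\end{Lemma}

\begin{proof}
Integration by parts gives $[gLf]=[fLg]$ on the domain of $L$. So
$(L-\lambda)f=y$ would imply $[y^2]=0$, which proves (a). Likewise, if
$(L-\lambda')^mf=0$ with $\lambda'\ne\lambda$, then
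$(\lambda-\lambda')^m[fy]=0$. For a simple $\lambda$, completeness now
gives $[y^2]\neq0$ and $Q_\lambda f=[fy]\,y/[y^2]$, which proves (b).

If the norms are bounded and $P_n=Q_\lambda+Q_{\lambda'}$, then
$\|P_nf\|^2\asymp\|Q_\lambda f\|^2+\|Q_{\lambda'}f\|^2$, so we have a
Riesz basis by \eqref{blocks}. Conversely, if the SEAF is a basis, the
$Q_\lambda$ are among its coordinate projections, and these are uniformly
bounded.
\end{proof}

\begin{Lemma}\label{lem2}
Let $Ly=\lambda y$, $\lambda\in D_n$, $\|y\|=1$, and let $g$ be smooth
and $\pi$-periodic. Both $v$ and $g$ may depend on $n$, provided that
$\|v\|_\infty=o(n)$ and $\|g\|_\infty+\|g'\|_\infty=O(1)$. Then, as
$n\to\infty$,
\begin{gather*}
|\hat y(n)|^2+|\hat y(-n)|^2\to1,\qquad
[y^2]=2\hat y(n)\hat y(-n)+o(1),\\
\widehat{gy}(\pm n)=[g]\,\hat y(\pm n)+o(1).
\end{gather*}
\end{Lemma}

\begin{proof}
For $k\ne\pm n$ we have $|k^2-n^2|\ge2(|k|+n)$, so
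\begin{equation}\label{gap}
|k^2-\lambda|\ge|k|+n .
\end{equation}
Since $(\lambda-k^2)\hat y(k)=\widehat{vy}(k)$, Parseval's identity gives
\[
\|y-\hat y(n)e_n-\hat y(-n)e_{-n}\|\le\|v\|_\infty/n\to0 .
\]
This and $|[ge_{\pm2n}]|\le\|g'\|_\infty/(2n)$ imply all three claims.
\end{proof}

Now let
\[
v=ae^{-2ix}+Ae^{-4ix}+be^{2ix}+Be^{4ix},\qquad
A=-\alpha^2,\quad B=-\beta^2,
\]
where some coefficients may vanish. Choose the signs of $\alpha,\beta$ so
that $\operatorname{Re}(\alpha\beta)\ge0$, and set
\begin{equation}\label{par}
p=\tfrac12\bigl(\alpha e^{-2ix}+\beta e^{2ix}\bigr),\qquad
a_j=a-2\alpha j,\qquad b_j=b+2\beta j .
\end{equation}
The Bessel function $J_0$ has only real zeros \cite[\S15.25]{Wa}, so our
choice of signs gives
\begin{equation}\label{kappa}
\kappa:=[e^{p}]=[e^{-p}]=\sum_{m\ge0}\frac{(\alpha\beta/4)^m}{(m!)^2}
=J_0\bigl(\sqrt{-\alpha\beta}\,\bigr)\ne0 .
\end{equation}

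In $e^{-p}L(e^pu)=-u''-2p'u'+(v-p''-p'^2)u$ the harmonics $e^{\pm4ix}$
cancel, and we obtain
\begin{equation}\label{tri}
e^{-p}L(e^pe_k)=(k^2-2\alpha\beta)e_k+b_{k+1}e_{k+2}+a_{k-1}e_{k-2}.
\end{equation}
Replacing $p$ by $-p$ replaces $a_j,b_j$ by $a_{-j},b_{-j}$. Let $y$ and
$\tilde y$ be eigenfunctions with the same eigenvalue $\lambda$, and put
\[
u_k=\widehat{e^{-p}y}\,(k),\qquad w_k=\widehat{e^{p}\tilde y}\,(-k),
\qquad \mu=\lambda+2\alpha\beta .
\]
Then \eqref{tri}, for $p$ and for $-p$, gives
\begin{align}
(k^2-\mu)u_k+b_{k-1}u_{k-2}+a_{k+1}u_{k+2}&=0,\label{U}\\
(k^2-\mu)w_k+a_{k-1}w_{k-2}+b_{k+1}w_{k+2}&=0.\label{W}
\end{align}

\begin{Lemma}\label{lem3}
For every $j$,
\begin{equation}\label{wr}
a_ju_{j+1}w_{j-1}=b_ju_{j-1}w_{j+1}.
\end{equation}
If $a_jb_j\ne0$ for all $j$, then every eigenspace is one-dimensional and
\begin{equation}\label{key}
u_nw_{-n}=R_n\,u_{-n}w_n,\qquad\text{where}\quad
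R_n=\prod_{j\in\Gamma+1,\ |j|<n}\frac{b_j}{a_j}.
\end{equation}
\end{Lemma}

\begin{proof}
Multiply \eqref{U} by $w_k$ and \eqref{W} by $u_k$, and subtract. The
result says that the difference of the two sides of \eqref{wr} is the
same for $j=k+1$ and for $j=k-1$. This difference tends to zero as
$j\to\infty$, because $u$ and $w$ are Fourier coefficients of smooth
(anti)periodic functions. This proves \eqref{wr}.

If all $a_jb_j\ne0$, choose numbers $\rho_k\ne0$ with
$a_j\rho_{j+1}=b_j\rho_{j-1}$. By \eqref{W}, $z_k=\rho_kw_k$ is a nonzero
solution of \eqref{U}. By \eqref{wr}, $u_{j+1}z_{j-1}=u_{j-1}z_{j+1}$.
Two consecutive terms determine a solution of \eqref{U}, so
$u_k=c\rho_kw_k$ with a constant $c$. Keeping $\tilde y$ fixed, we see
that $y$ is unique up to a factor. Finally, \eqref{key} follows from
$\rho_n/\rho_{-n}=R_n$.
\end{proof}

The eigenfunctions are entire and satisfy $y(x+\pi)=\pm y(x)$ on
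$\mathbb C$. Given $r=e^{-2h}>0$, we call $Y(x)=y(x+ih)$ the
\emph{$r$-shift} of $y$. It is an eigenfunction, with the same
eigenvalue, for the potential $v(x+ih)$, whose parameters are
$a/r,\ \alpha/r,\ br,\ \beta r$. Thus the shift preserves $\kappa$, and
\begin{equation}\label{shift}
\begin{gathered}
a_j\mapsto a_j/r,\qquad b_j\mapsto rb_j,\qquad R_n\mapsto r^{2n}R_n,\\
\hat Y(k)=r^{k/2}\hat y(k),\qquad [Y^2]=[y^2].
\end{gathered}
\end{equation}

\begin{Theorem}\label{thm0}
Let $a_jb_j\ne0$ for all $j\in\Gamma+1$, and put $r_n=|R_n|^{-1/(2n)}$.
Suppose that $r_n\asymp1$, or that $A=0$ and $r_n\asymp n^{-1/2}$. Then
for large $n$ the eigenvalues $\lambda\in D_n$ are simple, and
\begin{equation}\label{norm}
\|Q_\lambda\|=\tfrac12\bigl(|R_n|^{1/2}+|R_n|^{-1/2}\bigr)(1+o(1)).
\end{equation}
The normalized SEAF is a Riesz basis if $|R_n|\asymp1$, and it is not a
basis otherwise.
\end{Theorem}

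\begin{proof}
Let $y$ be an eigenfunction for $\lambda\in D_n$, scaled so that its
$r_n$-shift $Y$ has norm one. Put $s=\hat Y(n)$ and $t=\hat Y(-n)$. Under
either hypothesis the shifted potential is $O(\sqrt n)$, and the shifted
$p$ and $p'$ are $O(1)$. Form $u$ and $w$ from $Y$ and the shifted $p$.
Lemma~\ref{lem2} with $g=e^{\pm p}$ gives
\[
u_n,\ w_{-n}=\kappa s+o(1),\qquad u_{-n},\ w_n=\kappa t+o(1).
\]
The shifted $R_n$ has modulus one, so \eqref{key} and \eqref{kappa} give
$|s|^2-|t|^2\to0$. Hence, by Lemma~\ref{lem2},
\[
|s|^2\to\tfrac12,\qquad |t|^2\to\tfrac12,\qquad
|[y^2]|=|[Y^2]|=2|st|+o(1)\to1 .
\]
By Lemmas \ref{lem3} and \ref{lem1}(a), $\lambda$ is simple for large
$n$. Lemma~\ref{lem2} for $y/\|y\|$, together with \eqref{shift}, gives
\[
(1+o(1))\|y\|^2=|\hat y(n)|^2+|\hat y(-n)|^2
=|R_n|^{1/2}|s|^2+|R_n|^{-1/2}|t|^2 .
\]
It remains to apply Lemma~\ref{lem1}(b) and (c).
\end{proof}

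\section{Potential $v=ae^{-2ix}+be^{2ix}$}

Here $\alpha=\beta=0$, so $R_n=(b/a)^n$ and $r_n$ is constant.
Theorem~\ref{thm0} gives the following.

\begin{Theorem}\label{thm1}
Let $v=ae^{-2ix}+be^{2ix}$ with $a,b\ne0$. For both $Per^+$ and $Per^-$,
only finitely many eigenvalues are multiple and the SEAF is complete.
The normalized SEAF is a Riesz basis if $|a|=|b|$, and it is not a basis
if $|a|\ne|b|$.
\end{Theorem}

\section{Potential $v=ae^{-2ix}+Be^{4ix}$}

Here $\alpha=0$, $a_j=a\ne0$ and $b_j=2\beta j$ with $\beta\ne0$.
\smallskip

1. For $Per^+$ the indices $j$ are odd, so $b_j\ne0$ and
\[
|R_n|=|2\beta/a|^n\,((n-1)!!)^2,\qquad (n-1)!\le((n-1)!!)^2\le n! .
\]
Therefore
\begin{equation}\label{even}
r_n\asymp n^{-1/2},\qquad |R_n|\to\infty .
\end{equation}

2. For $Per^-$ we have $b_0=0$, so we return to \eqref{wr}. The next
lemma is needed only for this case, the one left open in \cite{DM11}.

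\begin{Lemma}\label{lem4}
For large odd $n$ the eigenvalues $\lambda\in D_n$ are simple, and
$\|Q_\lambda\|\to\infty$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
For $j=0$, \eqref{wr} says that
$\widehat{e^{-p}y}(1)\cdot\widehat{e^p\tilde y}(1)=0$ for all
$y,\tilde y$ in the eigenspace of $\lambda$. So one of the two factors
vanishes on the whole eigenspace. Changing the sign of $\beta$ if
necessary, we may assume that it is the first. Take $\tilde y=y\ne0$.
Since $u_1=b_0=0$ and $a\ne0$, \eqref{U} gives $u_k=0$ for all $k>0$.

If also $w_{-1}=0$, then \eqref{W} would give $w_k=0$ for all $k<0$. Both
$e^{ix}e^{p}y$ and $e^{ix}e^{-p}y$ would then be entire functions of
$\zeta=e^{-2ix}$. This is impossible, because their quotient
$e^{\beta/\zeta}$ has an essential singularity at $0$. So the functional
$y\mapsto w_{-1}$ is injective on the eigenspace, which is therefore
one-dimensional.

To see that $[y^2]\ne0$, pass to the $r$-shift with $r=n^{-1/2}$. This
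multiplies $u_k$ by $r^{k/2}$ and $w_k$ by $r^{-k/2}$. By \eqref{shift},
the new coefficients satisfy
\[
|a_{k\pm1}|,\ |b_{k\pm1}|\le C(|k|+n)/\sqrt n,\qquad C=|a|+2|\beta| .
\]
Let $\xi$ be either of the shifted sequences $(u_k)_{k<0}$,
$(w_k)_{k<0}$, extended by $\xi_1=0$. It is nonzero and square summable.
Since $u_1=b_0=0$, the equations \eqref{U} and \eqref{W} with $k<0$
involve only negative indices. So \eqref{gap} gives
\[
|\xi_k|\le Cn^{-1/2}\bigl(|\xi_{k-2}|+|\xi_{k+2}|\bigr),
\qquad k<0,\ k\ne-n,
\]
and hence $\sum_{k\ne-n}|\xi_k|^2\le4C^2n^{-1}\sum_k|\xi_k|^2$. For
$n>8C^2$ it follows that $|\xi_{-n}|^2>\sum_{k\ne-n}|\xi_k|^2$. By the
Cauchy--Schwarz inequality, $[y^2]=\sum_{k<0}u_kw_k\ne0$. Thus $\lambda$
is simple by Lemma~\ref{lem1}(a).

Finally, return to the unshifted $y$ and let $\|y\|=1$. Here $\kappa=1$,
so Lemma~\ref{lem2} gives $\hat y(n)=u_n+o(1)=o(1)$, and then
$[y^2]\to0$. By Lemma~\ref{lem1}(b), $\|Q_\lambda\|\to\infty$.
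\end{proof}

\begin{Theorem}\label{thm2}
Let $v=ae^{-2ix}+Be^{4ix}$ with $a,B\ne0$. For both $Per^+$ and $Per^-$,
only finitely many eigenvalues are multiple, and the SEAF is complete but
is not a basis.
\end{Theorem}

\begin{proof}
For $Per^+$ use \eqref{even} and Theorem~\ref{thm0}. For $Per^-$ use
Lemmas \ref{lem4} and \ref{lem1}(c).
\end{proof}

\section{Potential $v=ae^{-2ix}+Ae^{-4ix}+be^{2ix}+Be^{4ix}$}

\begin{Theorem}\label{thm3}
Let $a,b,A,B\ne0$. Suppose that neither $-b^2/(4B)$ nor $-a^2/(4A)$ is
the square of an odd integer (for $Per^+$) or of an even integer (for
$Per^-$). Then only finitely many eigenvalues are multiple and the SEAF
is complete. The normalized SEAF is a Riesz basis if $|A|=|B|$, and it is
not a basis if $|A|\ne|B|$.
\end{Theorem}

\begin{proof}
Write $a=-2\tau\alpha$ and $b=-2\sigma\beta$, so that $\tau^2=-a^2/(4A)$
and $\sigma^2=-b^2/(4B)$. By hypothesis, $a_j=-2\alpha(\tau+j)$ and
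$b_j=-2\beta(\sigma-j)$ do not vanish on $\Gamma+1$. Pairing $j$ with
$-j$, we get
\[
R_n=c\Bigl(\frac\beta\alpha\Bigr)^n
\prod_{j\in\Gamma+1,\ 0<j<n}\frac{1-\sigma^2/j^2}{1-\tau^2/j^2},
\]
where $c=1$ for $Per^+$ and $c=\sigma/\tau$ for $Per^-$. The product has
a finite nonzero limit. Hence $|R_n|\asymp|B/A|^{n/2}$ and $r_n\asymp1$,
and Theorem~\ref{thm0} applies.
\end{proof}

\section{Comments}

1. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} contain Theorems 7, 16
and 21 of \cite{DM11}. In each case treated there, $R_n$ is the quotient
of the leading terms of the two sums over walks, $B^+(n,z)$ and
$B^-(n,z)$. Each of these sums is factorially small, which makes it hard
to estimate. Identity \eqref{key} gives the quotient directly, and after
the shift errors of size $o(1)$ are good enough.
\smallskip

2. We did not use the auxiliary criterion \cite[Theorem 1]{DM11}, but
Lemma~\ref{lem1} shortens its proof as well. We keep the reduction and
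the splitting of the basic equation used in that paper.

Let $v\in L^2$, $[v]=0$ and $|z|<1$. Define
$Ge_k=(n^2+z-k^2)^{-1}e_k$ for $k\ne\pm n$, and $Ge_{\pm n}=0$. By the
Cauchy--Schwarz inequality, $\|G\|_{L^2\to L^\infty}=O(1/n)$, so
$T=(1-vG)^{-1}v$ is defined for large $n$. Put
\[
B^\pm(n,z)=[e_{\mp n}Te_{\mp n}],\qquad d=[e_{-n}Te_n]=[e_nTe_{-n}] .
\]
The last equality holds because $[fGg]=[gGf]$. These functions are
analytic in $z$ and tend to zero uniformly as $n\to\infty$. Comparing
Fourier coefficients, we see that $Ly=(n^2+z)y$ if and only if
$y=(1+GT)(se_n+te_{-n})$ with
\begin{equation}\label{red}
(z-d)s=B^+t,\qquad (z-d)t=B^-s .
\end{equation}

Assume, as in that criterion, that $|B^\pm(n,z)|\asymp|B^\pm(n,0)|\ne0$
for $|z|<1$ and large $n$. Then $\sqrt{B^+B^-}$ has an analytic branch.
By Rouch\'e's theorem, each of the equations $z=d\pm\sqrt{B^+B^-}$ has a
root in $|z|<1/2$. These roots differ, so $D_n$ contains two simple
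eigenvalues. For a unit eigenfunction, \eqref{red} and
Lemma~\ref{lem1}(b) give
\[
B^-s^2=B^+t^2,\qquad |s|^2+|t|^2\to1,\qquad
\|Q_\lambda\|^{-1}=2|st|+o(1).
\]
By Lemma~\ref{lem1}(c), the normalized SEAF is a Riesz basis if and only
if $|B^+(n,0)|\asymp|B^-(n,0)|$. This is the criterion.

\end{document}
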